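\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Convolution diagrams and Demazure crystals]
{Cohomology of Lusztig's convolution diagrams of type $A$ and affine Demazure crystals}
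\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher cohomology of dominant vector bundles on Lusztig's convolution diagrams was conjectured to vanish by Orr and Shimozono. We prove the conjecture for all quivers of types $A$ and $\wt A$, with any orientation, and disprove it for all wild quivers without oriented cycles. For cyclic quivers we identify the quiver Kostka--Shoji polynomials with graded multiplicities in affine Demazure crystals.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Lusztig's convolution diagram \cite{Lus91} of a quiver $Q$ is the variety $Z$ of pairs consisting of a representation of $Q$ and a flag of prescribed type with semisimple layers. For the Jordan quiver it is the cotangent bundle of a partial flag variety of $GL_d$. In the case of complete flags, the dominant line bundles on it push forward to the Andersen--Jantzen sheaves on the nilpotent cone. They have no higher cohomology \cite{Bro93}, and the graded multiplicities in their global sections are the Kostka--Foulkes polynomials.

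For partial flags, the vanishing for dominant vector bundles was conjectured by Broer (see \cite{SW00}), and Chen and Haiman extended the conjecture to all root ideals \cite{Che10}. Blasiak, Morse and Pun proved the resulting positivity by means of affine Demazure crystals \cite{BMP}, and Kato proved the vanishing itself \cite{Kat}. For a cyclic quiver and complete flags of one particular periodic type, Finkelberg and Ionov related the dominant line bundles to the Kostka--Shoji polynomials \cite{FI18}. Their vanishing conjecture follows from \cite{Pan10}; see also \cite{Hu}.

Orr and Shimozono \cite{OS22} placed these examples in one framework. They attached vector bundles $\Ww_\mu$ to an arbitrary convolution diagram, defined the quiver Kostka--Shoji polynomials as the multiplicities in their Euler characteristics, and conjectured that $\Ww_\mu$ has no higher cohomology when $\mu$ is dominant. Beyond the examples above, the vanishing was known for sufficiently dominant $\mu$, and the positivity was known for certain rectangular $\mu$ on cyclic quivers \cite{OS22b}. To our knowledge the conjecture was open already for the cyclic quiver with two vertices.

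We prove the conjecture for every quiver whose underlying graph is a path or a cycle (Theorem~\ref{Thm:main}). This includes all the quivers without branching, and also those with sinks and sources, such as the Kronecker quiver. For cyclic quivers we give a manifestly positive formula for all the dominant quiver Kostka--Shoji polynomials (Theorem~\ref{Thm:crystal}). On the other hand, the conjecture fails for every wild quiver without oriented cycles (Theorem~\ref{Thm:wild}).

Our method for cyclic quivers comes from the work of Finkelberg and Fujita \cite{FF}. They use a smooth morphism $\psi$ from a Schubert stack of the affine Grassmannian to the stack of nilpotent matrices. Under $\psi^*$ the Andersen--Jantzen sheaves become convolutions of line bundles, and this allows them to transport results from the nilpotent cone to the Grassmannian. We transport results in the opposite direction. Namely, we map a convolution of Schubert varieties smoothly to the quotient stack of $Z$, in such a way that $\psi^*$ loses no cohomology and dominant weights stay dominant.

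We use two constructions of this shape; the second is the one modeled on \cite{FF}. In the first construction the Schubert varieties lie in a finite flag variety and form a closed chain, with one link for each arrow. Here $\psi$ has a section, and the vanishing follows from the theory of excellent filtrations. In the second construction, which is specific to cyclic quivers, they lie in an affine flag variety. Here the global sections are dual to a generalized Demazure module, and this gives the positive formula.

Among the connected quivers without oriented cycles, only the types $D$, $E$, $\wt D$, $\wt E$ remain, and we do not settle them. Nor do we address the conjectural formula of \cite{OS22} in terms of catabolizable tableaux.

\subsection{Acknowledgments}
The use of $\psi$ in \cite{FF} is attributed there to Bezrukavnikov. The underlying relation between lattices and nilpotent representations is due to Lusztig \cite{Lus81,Lus90}. The finite version of $\psi$ and the passage to an alternating orientation are adapted from Zelevinsky \cite{Zel85} and Kinser--Rajchgot \cite{KR15}. The coordinate rings of staircases were studied by means of excellent filtrations in \cite{FKM}, which suggests another route to Theorem~\ref{Thm:stair}. For the Jordan quiver, Section~\ref{Ssec:affine} recovers results of \cite{BMP,Kat}.

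\subsection{Overall convention}
We work over $\C$. All representations of algebraic groups are rational, and $H^p(B,-)$ denotes rational cohomology. Let $B\subset GL(V)$ be the stabilizer of a complete flag $V=V^0\supset\dots\supset V^d=0$. For $\lambda\in\Z^d$ we write $\C_\lambda$ for the $B$-module $\bigotimes_j(V^{j-1}/V^j)^{\otimes\lambda_j}$, and we call $\lambda$ dominant if $\lambda_1\ge\dots\ge\lambda_d$. The vector bundle associated with a $B$-module $M$ is denoted by $\Ll(M)$. Thus for dominant $\lambda$ the space $H^0(GL(V)/B,\Ll(\C_\lambda))$ is the irreducible module $S^\lambda V$ of highest weight $\lambda$.

\section{Lusztig's convolution diagrams}

\subsection{Flags and vector bundles}
Let $Q=(Q_0,Q_1)$ be a finite quiver. An arrow $h$ goes from $h'$ to $h''$. Fix a sequence of vertices $\bi=(i_1,\dots,i_m)$ and a sequence of positive integers $\ba=(a_1,\dots,a_m)$. Let $V=\bigoplus_{i\in Q_0}V_i$ be a graded vector space with $\dim V_i=d_i:=\sum_{i_c=i}a_c$. We put
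\[
d=\dim V,\qquad G=\prod_iGL(V_i),\qquad \Rep V=\bigoplus_{h\in Q_1}\Hom(V_{h'},V_{h''}).
\]
A flag of type $(\bi,\ba)$ is a chain of graded subspaces $V=F_0\supset\dots\supset F_m=0$ such that $F_{c-1}/F_c$ has dimension $a_c$ and is concentrated at the vertex $i_c$. The \emph{convolution diagram} is the smooth variety
\[
Z=Z_{\bi,\ba}=\{(F_\bullet,x)\mid x\in\Rep V,\ xF_{c-1}\subset F_c\text{ for }1\le c\le m\}.
\]
The projection $\pi\colon Z\to\Rep V$ is projective.

Let $\mu=(\mu(1),\dots,\mu(m))$, where $\mu(c)\in\Z^{a_c}$ is dominant. It defines the $G$-equivariant vector bundle
\[
\Ww_\mu=\bigotimes_{c=1}^mS^{\mu(c)}(F_{c-1}/F_c)
\]
on $Z$. Let $\lambda^{(i)}\in\Z^{d_i}$ be the concatenation of the $\mu(c)$ with $i_c=i$, in the order of increasing $c$.

\begin{Def}
The sequence $\mu$ is \emph{dominant} if $\lambda^{(i)}$ is dominant for every $i\in Q_0$.
\end{Def}

By the Orr--Shimozono conjecture for $Q$ we mean the assertion that $H^p(Z_{\bi,\ba},\Ww_\mu)=0$ for all $p>0$, all $(\bi,\ba)$ and all dominant $\mu$.

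\subsection{Quiver Kostka--Shoji polynomials}
The cohomology of $\Ww_\mu$ is graded by the degrees in the components $x_h$ of $x$. We record these degrees by variables $t_h$. For a tuple $\nu=(\nu^{(i)})$ of dominant weights put $S^\nu V=\bigotimes_iS^{\nu^{(i)}}V_i$. The \emph{quiver Kostka--Shoji polynomial} $K_{\nu,\mu}$ is the graded multiplicity of $S^\nu V$ in $\sum_p(-1)^pH^p(Z,\Ww_\mu)$. It does not change when the same integer is added to all the entries of $\mu$ and $\nu$.

\subsection{Staircases}
Fix a complete flag in each $V_i$. Let $B_i$ be its stabilizer, and put $B=\prod_iB_i$.

\begin{Def}
A \emph{staircase} for an arrow $h$ is a linear subspace $E_h\subset\Hom(V_{h'},V_{h''})$ stable under $B_{h''}\times B_{h'}$. The two factors act independently, even when $h$ is a loop.
\end{Def}

Given staircases for all the arrows, we put $E=\bigoplus_hE_h$. For $\lambda=(\lambda^{(i)})$ we denote by $\Oo(\lambda)$ the pull-back of $\Ll(\C_\lambda)$ to $G\times^BE$.

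\begin{Lem}\label{Lem:Borel}
For every $(\bi,\ba)$ there are staircases $E_h$ such that $H^p(Z,\Ww_\mu)\cong H^p(G\times^BE,\Oo(\lambda))$ for all $p$ and $\mu$.
\end{Lem}

\begin{proof}
Choose a flag $F_\bullet$ of type $(\bi,\ba)$ which is refined by the fixed complete flags. Let $E_h$ consist of the maps sending $F_{c-1}\cap V_{h'}$ into $F_c\cap V_{h''}$ for all $c$. This is a staircase. The variety $G\times^BE$ is the bundle over $Z$ of complete flags in the layers $F_{c-1}/F_c$. By the Borel--Weil theorem, the derived push-forward of $\Oo(\lambda)$ to $Z$ is $\Ww_\mu$.
\end{proof}

\section{Convolutions of Schubert varieties}

\subsection{Excellent filtrations}
In this subsection and the next one, $H$ is a general linear group and $A$ is a Borel subgroup of $H$. Let $X_w\subset H/A$ be the Schubert variety of a permutation $w$. For a dominant weight $\lambda$ put $\sP(w\lambda)=H^0(X_w,\Ll(\C_\lambda))$. When $w$ is minimal in its coset modulo the stabilizer of $\lambda$, let $\sQ(w\lambda)\subset\sP(w\lambda)$ be the submodule of sections vanishing on the boundary of $X_w$. A finite-dimensional $A$-module is \emph{excellent} if it has a filtration whose layers are of the form $\sP(w\lambda)$.

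We use the following results of Mathieu, Polo and van der Kallen. The book \cite{vdK93} gives an account of the theory.

\begin{Thm}[\cite{Mat89,Pol89,vdK89}]\label{Thm:excellent}
Let $M$ be an excellent $A$-module.
\begin{enumerate}
\item For every $w$ we have $H^p(X_w,\Ll(M))=0$ for $p>0$, and $H^0(X_w,\Ll(M))$ is excellent.
\item If $\lambda$ is dominant and $R$ is a finite-dimensional $H$-module, then $M\otimes\C_\lambda\otimes R$ is excellent.
\item We have $H^p(A,M\otimes\sQ(w\lambda))=0$ for $p>0$ and all $w\lambda$.
\item The $A\times A$-module $\C[A]$ has an exhaustive increasing filtration whose layers are of the form $\sP(\xi)\boxtimes\sQ(\xi')$.
\end{enumerate}
\end{Thm}

\subsection{Closed chains}
Let $S_1,\dots,S_l\subset H$ be closed irreducible subvarieties stable under $A\times A$. Each $S_j$ is the closure of a double coset, so $S_j/A$ is a Schubert variety. The group $A^l$ acts on $S=\prod_jS_j$ by
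\begin{equation}\label{Eq:chain}
g_j\mapsto b_jg_jb_{j+1}^{-1},\qquad\text{where }b_{l+1}=b_1.
\end{equation}

\begin{Prop}\label{Prop:chain}
Let $M_j=\C_{\lambda_j}\otimes R_j$, where $\lambda_j$ is dominant and $R_j$ is a finite-dimensional $H$-module. Then
\[
H^p\bigl(A^l,\ \C[S]\otimes(M_1\boxtimes\dots\boxtimes M_l)\bigr)=0\qquad\text{for }p>0.
\]
\end{Prop}

\begin{proof}
We cut the chain open. Let $A^{l+1}$ act on $S\times A$ as follows. On $S$ it acts by \eqref{Eq:chain}, with $b_{l+1}$ now independent of $b_1$. On $A$ it acts by $y\mapsto b_{l+1}yb_1^{-1}$. The last factor of $A^{l+1}$ acts simply transitively on $A$. Hence the cohomology in question equals
\[
H^p\bigl(A^{l+1},\ \C[S]\otimes\C[A]\otimes(M_1\boxtimes\dots\boxtimes M_l)\bigr).
\]
Cohomology commutes with direct limits. By Theorem~\ref{Thm:excellent}(4) we may therefore replace $\C[A]$ by $\sP\boxtimes\sQ$, where $b_{l+1}$ acts on $\sP=\sP(\xi)$ and $b_1$ acts on $\sQ=\sQ(\xi')$.

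Since $S_j$ is affine and is a principal $A$-bundle over $S_j/A$, we have
\[
H^\bullet(A,\C[S_j]\otimes M)=H^\bullet(S_j/A,\Ll(M))
\]
for any $A$-module $M$, with $A$ acting on $S_j$ from the right. Put
\[
M'_{l+1}=\sP,\qquad M'_j=M_j\otimes H^0(S_j/A,\Ll(M'_{j+1}))\quad(j=l,\dots,1).
\]
By Theorem~\ref{Thm:excellent}(1),(2) and descending induction, each $M'_j$ is excellent, and $\Ll(M'_{j+1})$ has no higher cohomology on $S_j/A$. Take the cohomology with respect to $b_{l+1},b_l,\dots,b_2$ in this order. At each step the Hochschild--Serre spectral sequence has a single nonzero row. We are left with $H^p(A,M'_1\otimes\sQ)$, which vanishes for $p>0$ by Theorem~\ref{Thm:excellent}(3).
\end{proof}

\subsection{Affine flag variety}\label{Ssec:flags}
Fix $n\ge3$. Let $e_1,\dots,e_n$ be the standard basis of $\C(\!(t)\!)^n$, and define $e_p$ for all $p\in\Z$ by $e_{p-n}=te_p$. An \emph{affine flag} is a chain $L=(L_p)_{p\in\Z}$ of $\C[\![t]\!]$-lattices such that $L_{p-1}$ has codimension one in $L_p$ and $L_{p-n}=tL_p$. In the standard flag $L^0$, the lattice $L^0_p$ is generated by the $e_{p'}$ with $p'\le p$.

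Let $T$ be the product of the diagonal torus and the loop rotation group, and let $z_p$ be the character of $T$ on $\C e_p$. Thus $z_{p-n}=qz_p$, where $q$ is the character of $t$. Let $s_p$ interchange $z_{p'}$ and $z_{p'+1}$ for all $p'\equiv p\pmod n$. The Demazure operators on $\Z[q^{\pm1},z_1^{\pm1},\dots,z_n^{\pm1}]$ are
\[
D_pf=\frac{z_{p+1}f-z_ps_pf}{z_{p+1}-z_p}.
\]
Suppose that the image of $J\subset\Z$ in $\Z/n$ is a proper subset. Then the $s_p$ with $p\in J$ generate a finite Weyl group. We denote by $D_J$ the product of the $D_p$ along a reduced word for its longest element.

Let $J_1,\dots,J_m$ be intervals of integers, each with fewer than $n$ elements. Let $X=X(J_1,\dots,J_m)$ be the variety of sequences of affine flags $(L^1,\dots,L^m)$ such that $L^c_p=L^{c-1}_p$ for $p\notin J_c+n\Z$. It is a tower of bundles of complete flags. For a Laurent monomial $f=\prod_pz_p^{k_p}$ we have the line bundle
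\[
f(L^c)=\bigotimes_p(L^c_p/L^c_{p-1})^{\otimes k_p}
\]
on $X$. The following lemma is well known.

\begin{Lem}\label{Lem:BS}
Let $f_1,\dots,f_m$ be Laurent monomials such that $\Ll=\bigotimes_cf_c(L^c)$ is globally generated. Then $H^p(X,\Ll)=0$ for $p>0$, and the $T$-character of $H^0(X,\Ll)$ is
\[
D_{J_1}\bigl(f_1D_{J_2}\bigl(f_2\cdots D_{J_m}(f_m)\cdots\bigr)\bigr).
\]
\end{Lem}

\begin{proof}
Reduced words for the longest elements give a birational morphism from a Bott--Samelson variety $\wt X$ to $X$. Both varieties are smooth, so we may compute on $\wt X$.

The variety $\wt X$ is a tower of $\mathbb P^1$-bundles with sections. Let $\partial$ be the sum of the pull-backs of these sections. It has simple normal crossings, and $-K_{\wt X}-\partial$ is globally generated \cite[Section 8.1]{Kum02}. By induction on the tower, there is an ample effective divisor $\Theta$ with support $\partial$. For a small rational $\epsilon>0$, the pair $(\wt X,\partial-\epsilon\Theta)$ is klt and $\Ll-K_{\wt X}-(\partial-\epsilon\Theta)$ is ample. The Kawamata--Viehweg theorem gives the vanishing.

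Push-forward along the $\mathbb P^1$-bundle which varies $L_p$ acts on the classes of the tautological line bundles by $D_p$. This gives the formula for the Euler characteristic.
\end{proof}

\subsection{Demazure crystals}\label{Ssec:crystals}
We present the weight lattice of $\widehat{\mathfrak{gl}}_n$ by generators $\delta$ and $\varpi_p$ $(p\in\Z)$, with the relations $\varepsilon_{p-n}=\varepsilon_p-\delta$, where $\varepsilon_p:=\varpi_{p-1}-\varpi_p$. The simple roots are $\alpha_p=\varepsilon_{p+1}-\varepsilon_p$ for $p\in\Z/n$. The coroot of $\alpha_p$ is $1$ on the $\varpi_{p'}$ with $p'\equiv p$, and $0$ on the other generators. With $z_p=e^{\varepsilon_p}$ and $q=e^{-\delta}$, the $D_p$ are the restrictions of the usual Demazure operators, which we denote by the same letters.

For a dominant weight $\eta$, let $b_\eta$ be the highest element of the crystal $B(\eta)$. We use Kashiwara's convention for tensor products. For a subset $C$ of a crystal put $\mathcal F_pC=\{\tilde f_p^kb\mid b\in C,\ k\ge0\}\smallsetminus\{0\}$. Define $\mathcal F_J$ from the $\mathcal F_p$ in the same way as $D_J$. The Demazure crystals are the subsets $\mathcal F_{p_1}\cdots\mathcal F_{p_k}\{b_\eta\}\subset B(\eta)$.

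\begin{Thm}[\cite{Kas93,LLM02,Jos03}]\label{Thm:LLM}
Suppose that $C$ is isomorphic to a disjoint union of Demazure crystals. Then so are $b_\eta\otimes C$ and $\mathcal F_JC$. The character of $\mathcal F_JC$ is $D_J(\operatorname{ch}C)$. The set $\mathcal F_JC\sqcup\{0\}$ is stable under $\tilde e_p$ and $\tilde f_p$ for $p\in J$.
\end{Thm}

\section{Comparison with Schubert varieties}

\subsection{Main result}
We say that $Q$ is \emph{of type $A$ or $\wt A$} if every connected component of its underlying graph is a path or a cycle. A loop and a double edge count as cycles. The orientation is arbitrary.

\begin{Thm}\label{Thm:main}
Let $Q$ be of type $A$ or $\wt A$. Then $H^p(Z_{\bi,\ba},\Ww_\mu)=0$ for all $p>0$, all $(\bi,\ba)$ and all dominant $\mu$. In particular, the polynomials $K_{\nu,\mu}$ have nonnegative coefficients.
\end{Thm}

By Lemma~\ref{Lem:Borel}, this follows from a more general statement.

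\begin{Thm}\label{Thm:stair}
Let $Q$ be of type $A$ or $\wt A$, and let the $E_h$ be arbitrary staircases. If all the $\lambda^{(i)}$ are dominant, then $H^p(G\times^BE,\Oo(\lambda))=0$ for $p>0$.
\end{Thm}

The proof occupies Section~\ref{Ssec:finite}. The case $\mu=0$ of Theorem~\ref{Thm:main} says that $R^p\pi_*\Oo_Z=0$ for $p>0$, whence the following consequence.

\begin{Cor}
Let $Q$ be of type $A$ or $\wt A$. If $\pi\colon Z\to\Rep V$ is birational onto its image, then the normalization of the image has rational singularities.
\end{Cor}

\begin{Rem}
For the Jordan quiver, the staircases inside the nilradical of $\operatorname{Lie}B$ are the root ideals. In this case Theorem~\ref{Thm:stair} is the vanishing theorem of \cite{Kat}, which our proof does not use.
\end{Rem}

\subsection{Comparison with a finite flag variety}\label{Ssec:finite}
For a finite-dimensional $G$-module $R$ we have
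\[
\bigl(H^p(G\times^BE,\Oo(\lambda))\otimes R\bigr)^G=H^p(B,\C[E]\otimes\C_\lambda\otimes R).
\]
So Theorem~\ref{Thm:stair} amounts to the assertion that
\begin{equation}\label{Eq:star}
H^p(B,\C[E]\otimes\C_\lambda\otimes R)=0
\end{equation}
for all $p>0$, all dominant $\lambda$ and all irreducible $G$-modules $R=\boxtimes_iR_i$.

\begin{Lem}\label{Lem:alternate}
It is enough to prove \eqref{Eq:star} when the underlying graph of $Q$ is a cycle and every vertex is a sink or a source.
\end{Lem}

\begin{proof}
By the K\"unneth formula we may assume that $Q$ is connected. A path can be closed up to a cycle by adding an arrow with the staircase $0$.

Let $i$ be a vertex with one incoming and one outgoing arrow, which may be the same loop. Replace $i$ by two vertices $i^-$ and $i^+$, each carrying a copy of $V_i$ with its flag. Attach the incoming arrow to $i^-$ and the outgoing arrow to $i^+$. Add an arrow $i^+\to i^-$ with the staircase $\mathfrak b_i$ of all the maps preserving the flag. Now $i^-$ is a sink and $i^+$ is a source. Place $\lambda^{(i)}$ and $R_i$ at $i^-$, and the trivial representation at $i^+$.

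The group $B_{i^+}$ acts simply transitively on the open subset $B_i\subset\mathfrak b_i$. Hence the left-hand side of \eqref{Eq:star} for $Q$ equals the one for the new quiver with $\C[\mathfrak b_i]$ replaced by
\[
\C[B_i]=\varinjlim_k\ \det{}^{-k}\cdot\C[\mathfrak b_i].
\]
Each term of this limit is $\C[\mathfrak b_i]$ twisted by a character of $GL(V_{i^-})\times GL(V_{i^+})$, and the character can be absorbed in $R$. So \eqref{Eq:star} for the new quiver implies \eqref{Eq:star} for $Q$. It remains to repeat this for all such vertices $i$.
\end{proof}

For the rest of this subsection $Q$ is as in Lemma~\ref{Lem:alternate}. In particular, it has no loops. Put $H=GL(V)$.

For each vertex $i$, order the summands $V_j$ of $V$ and concatenate their fixed flags into a complete flag of $V$. We choose the order in such a way that $V_i$ is a subspace in this flag if $i$ is a source, and $\bigoplus_{j\ne i}V_j$ is a subspace in this flag if $i$ is a sink. Let $\bB_i\subset H$ be the stabilizer of the flag, and put $\bB=\prod_i\bB_i$. Then $V_i$ is a $\bB_i$-submodule of $V$ for a source, and a quotient module of $V$ for a sink. In both cases we get a homomorphism $\bB_i\to B_i$. Let
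\[
\psi\colon\bB\to B
\]
be the product of these homomorphisms. The block diagonal embeddings $B\to\bB_i$ define a homomorphism $\sigma\colon B\to\bB$, and $\psi\sigma=\mathrm{id}$.

For an arrow $h$ and $g\in H$, let $\psi_h(g)\in\Hom(V_{h'},V_{h''})$ be the corresponding block of $g$. Put
\[
S_h=\{g\in H\mid\psi_h(g)\in E_h\},\qquad S=\prod_hS_h.
\]
The group $\bB$ acts on $S$ by $g_h\mapsto b_{h''}g_hb_{h'}^{-1}$. Since $h'$ is a source and $h''$ is a sink, the map $\psi=(\psi_h)\colon S\to E$ is equivariant with respect to $\psi\colon\bB\to B$.

\begin{Lem}\label{Lem:section}
Each $S_h$ is a closed irreducible subvariety of $H$ stable under $\bB_{h''}\times\bB_{h'}$. The morphism of stacks
\[
\psi\colon[\bB\backslash S]\to[B\backslash E]
\]
has a section, given by $\sigma\colon B\to\bB$ and $\sigma(x)=(1+x_h)_h$.
\end{Lem}

\begin{proof}
The set $S_h$ is the intersection of $H$ with a linear subspace of $\operatorname{End}V$. It contains $1$, so it is irreducible. It is stable because $E_h$ is a staircase. Regard $x_h$ as an endomorphism of $V$. As $h'\ne h''$, we have $x_h^2=0$ and $\psi_h(1+x_h)=x_h$. Thus $1+x_h\in S_h$. For a block diagonal $b\in B$ we have $b(1+x_h)b^{-1}=1+b_{h''}x_hb_{h'}^{-1}$, so $\sigma$ is equivariant.
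\end{proof}

Next we compare the coefficients. Their product does not change when we replace $(\lambda^{(i)},R_i)$ by $(\lambda^{(i)}-(k,\dots,k),\,R_i\otimes\det^k)$. So we may assume the following.
\begin{itemize}
\item If $i$ is a source, the entries of $\lambda^{(i)}$ are $\le0$ and $R_i=S^{\kappa_i}V_i$ for a partition $\kappa_i$. We put $\wt R_i=S^{\kappa_i}V$.
\item If $i$ is a sink, the entries of $\lambda^{(i)}$ are $\ge0$ and $R_i=S^{\kappa_i}(V_i^*)$ for a partition $\kappa_i$. We put $\wt R_i=S^{\kappa_i}(V^*)$.
\end{itemize}
Put $\wt R=\boxtimes_i\wt R_i$.

\begin{Lem}\label{Lem:coefficients}
The character $\psi^*\C_\lambda$ of $\bB$ is dominant. There are a $\bB$-module map $\iota\colon\psi^*R\to\wt R$ and a $B$-module map $\rho\colon\sigma^*\wt R\to R$ with $\rho\iota=\mathrm{id}$.
\end{Lem}

\begin{proof}
The weight of $\psi^*\C_\lambda$ on $\bB_i$ is $(0,\dots,0,\lambda^{(i)})$ for a source and $(\lambda^{(i)},0,\dots,0)$ for a sink. Both are dominant.

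The inclusion $V_i\subset V$ is $\bB_i$-equivariant for a source, and the inclusion $V_i^*\subset V^*$ is $\bB_i$-equivariant for a sink. The projections $V\to V_i$ and $V^*\to V_i^*$ are equivariant for the block diagonal action of $B$. Applying the Schur functors $S^{\kappa_i}$, we obtain $\iota$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:stair}]
By Lemmas~\ref{Lem:section} and~\ref{Lem:coefficients}, the composition
\begin{multline*}
H^p(B,\C[E]\otimes\C_\lambda\otimes R)\xrightarrow{\ \iota\circ\psi^*\ }
H^p(\bB,\C[S]\otimes\psi^*\C_\lambda\otimes\wt R)\\
\xrightarrow{\ \rho\circ\sigma^*\ }H^p(B,\C[E]\otimes\C_\lambda\otimes R)
\end{multline*}
is the identity. It suffices to show that the middle term vanishes for $p>0$.

Number the vertices $1,\dots,l$ along the cycle, and let $h_j$ be the arrow between $j$ and $j+1$ (indices modulo $l$). Choose $\gamma_j\in H$ with $\bB_j=\gamma_jA\gamma_j^{-1}$ for a fixed Borel subgroup $A$. Put
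\[
S_j=\begin{cases}
\gamma_j^{-1}S_{h_j}\gamma_{j+1}&\text{if $h_j$ points to $j$,}\\
\gamma_j^{-1}S_{h_j}^{-1}\gamma_{j+1}&\text{if $h_j$ points to $j+1$.}
\end{cases}
\]
This identifies the action of $\bB$ on $S$ with the action \eqref{Eq:chain} of $A^l$ on $\prod_jS_j$. The coefficient module at each vertex is a dominant character times an $H$-module. So Proposition~\ref{Prop:chain} applies.
\end{proof}

\subsection{Comparison with the affine flag variety}\label{Ssec:affine}
In this subsection $Q$ is the cyclic quiver $1\to2\to\dots\to r\to1$, where $r\ge1$. The linearly oriented quivers are included as the case $V_r=0$.

Suppose that $S^\nu V$ occurs in the cohomology of $\Ww_\mu$ in multidegree $(k_h)$. The action of the center of $G$ gives
\[
|\nu^{(i)}|-|\lambda^{(i)}|=k_{i\to i+1}-k_{i-1\to i}.
\]
Hence the multidegree is determined by $\nu$, $\mu$ and $k_{r\to1}$. We therefore lose nothing by setting $t_{r\to1}=q$ and $t_h=1$ for the other arrows, and we write $K_{\nu,\mu}(q)$.

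Fix an integer $N>\max(d,2)$, and put $n=rN$. In the notation of Section~\ref{Ssec:flags}, the lattices $\Pi_i=L^0_{iN}$ $(1\le i\le r)$ form a representation $\Pi$ of $Q$. The arrow $i\to i+1$ acts by inclusion for $i<r$, and the arrow $r\to1$ acts by $t$. Let $U_i\subset\Pi_i$ be the span of $e_{(i-1)N+1},\dots,e_{iN}$, and put $U=\bigoplus_iU_i$. Then $\Pi$ is the completed projective representation generated by $U$. In other words, if $x\in\Rep V$ is nilpotent, every graded linear map $\phi\colon U\to V$ extends uniquely to a continuous homomorphism $\hat\phi\colon\Pi\to(V,x)$.

Let $Y$ be the variety of chains of subrepresentations
\[
\Pi=\Pi^0\supset\Pi^1\supset\dots\supset\Pi^m
\]
such that $\Pi^{c-1}/\Pi^c$ has dimension $a_c$, is concentrated at $i_c$, and is killed by the arrows. Put $\Pi^c_0=t\Pi^c_r$. For $i=i_c$, the choice of $\Pi^c$ is the choice of a subspace $\Pi^c_i$ of codimension $a_c$ in $\Pi^{c-1}_i$ which contains $\Pi^{c-1}_{i-1}$. So $Y$ is a tower of Grassmann bundles. Passing to the quotient $\Pi/\Pi^m$ defines a morphism
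\[
\psi\colon Y\to[G\backslash Z].
\]
For $r=1$ and $\ba=(1,\dots,1)$, it lifts the morphism of \cite{FF} to the resolutions.

\begin{Lem}\label{Lem:frames}
The morphism $\psi$ is smooth. For $p<N-d$ there is a $T$-equivariant isomorphism
\[
H^p(Y,\psi^*\Ww_\mu)\cong\bigoplus_\nu\Hom_G\bigl(S^\nu V,H^p(Z,\Ww_\mu)\bigr)\otimes S^\nu U.
\]
Here $\nu$ runs over the tuples of partitions $\nu^{(i)}$ with at most $d_i$ parts, and the loop rotation acts on the multiplicity spaces by the degree in $x_{r\to1}$.
\end{Lem}

\begin{proof}
Put $\Mm=Z\times\prod_i\Hom(U_i,V_i)$, and let $\Mm^\circ$ be the open subset where $\hat\phi$ is surjective. The assignment $\Pi^c=\hat\phi^{-1}(F_c)$ identifies $\Mm^\circ$ with the principal $G$-bundle over $Y$ of graded isomorphisms $\Pi/\Pi^m\cong V$. The morphism $\psi$ is induced by the smooth projection $\Mm^\circ\to Z$. Hence it is smooth, and
\[
H^p(Y,\psi^*\Ww_\mu)=H^p(\Mm^\circ,\Ww_\mu)^G.
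\]

Outside $\Mm^\circ$, one of the maps $U_i\to V_i$ is not surjective. So the complement of $\Mm^\circ$ has codimension at least $N-d+1$. As $\Mm$ is smooth, for $p<N-d$ we obtain
\[
H^p(\Mm^\circ,\Ww_\mu)=H^p(\Mm,\Ww_\mu)=H^p(Z,\Ww_\mu)\otimes\bigotimes_i\operatorname{Sym}(U_i\otimes V_i^*).
\]
Now apply the Cauchy decomposition. Finally, the loop rotation fixes $U$, commutes with the arrows $i\to i+1$ for $i<r$, and scales the arrow $r\to1$.
\end{proof}

For $0\le c\le m$ and $1\le i\le r$ we put
\[
p_i(c)=iN-\sum_{c'\le c,\ i_{c'}=i}a_{c'},\qquad p_0(c)=p_r(c)-n.
\]
For $1\le c\le m$ and $i=i_c$ we define
\[
J_c=\{p\mid p_{i-1}(c-1)<p<p_i(c-1)\},\qquad
z^{\mu(c)}=\prod_{j=1}^{a_c}z_{p_i(c-1)+1-j}^{\,\mu(c)_j}.
\]
Since $N>d$, we have $p_i(c)\in J_c$. None of the numbers $p_{i'}(c-1)$ lies in $J_c+n\Z$. We also put $\lambda^{(i)}_j=0$ for $j>d_i$.

\begin{Prop}\label{Prop:Demazure}
Let $\mu$ be dominant with nonnegative entries. Then $H^p(Y,\psi^*\Ww_\mu)=0$ for $p>0$, and
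\begin{multline}\label{Eq:Demazure}
\sum_\nu K_{\nu,\mu}(q)\prod_{i=1}^rs_{\nu^{(i)}}(z_{(i-1)N+1},\dots,z_{iN})\\
=D_{J_1}\bigl(z^{\mu(1)}D_{J_2}\bigl(z^{\mu(2)}\cdots D_{J_m}(z^{\mu(m)})\cdots\bigr)\bigr),
\end{multline}
where $\nu$ runs over the same set as in Lemma~\ref{Lem:frames}.
\end{Prop}

\begin{proof}
Let $X=X(J_1,\dots,J_m)$. The formula $\Pi^c_i=L^c_{p_i(c)}$ defines a morphism $X\to Y$. For $i=i_c$, the choice of $L^c$ given $L^{c-1}$ consists of three pieces of data: the lattice $\Pi^c_i$, a complete flag in $\Pi^{c-1}_i/\Pi^c_i$, and a complete flag in $\Pi^c_i/\Pi^{c-1}_{i-1}$. Hence $X\to Y$ is a fiber product of bundles of complete flags. By the Borel--Weil theorem, the derived push-forward of
\[
\Ll=\bigotimes_cz^{\mu(c)}(L^c)
\]
to $Y$ is $\psi^*\Ww_\mu$.

The complete flags in the layers $\Pi^{c-1}_i/\Pi^c_i$ with $i_c=i$ combine into a chain of lattices $\Pi_i=M_{i,0}\supset\dots\supset M_{i,d_i}$ with one-dimensional quotients. In terms of these chains,
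\[
\Ll=\bigotimes_{i,j}(M_{i,j-1}/M_{i,j})^{\otimes\lambda^{(i)}_j}
=\bigotimes_{i,j}\det(\Pi_i/M_{i,j})^{\otimes(\lambda^{(i)}_j-\lambda^{(i)}_{j+1})}.
\]
Each $\Pi_i/M_{i,j}$ is a quotient of a trivial bundle, and the exponents on the right are nonnegative. So $\Ll$ is globally generated.

Lemma~\ref{Lem:BS} gives the vanishing and shows that the right-hand side of \eqref{Eq:Demazure} is the character of $H^0(Y,\psi^*\Ww_\mu)$. By Lemma~\ref{Lem:frames} and Theorem~\ref{Thm:main}, the left-hand side is the same character.
\end{proof}

\begin{Rem}
Lemma~\ref{Lem:frames} and the vanishing on $Y$ give a second proof of Theorem~\ref{Thm:main} for cyclic quivers. Indeed, given $p$ and $\nu$, add a large integer to all the entries of $\mu$ and $\nu$, and take $N>d+p$.
\end{Rem}

We now define dominant weights of $\widehat{\mathfrak{gl}}_n$ by
\[
\eta_0=\sum_{i=1}^r\lambda^{(i)}_1\varpi_{iN},\qquad
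\eta_c=\sum_j\bigl(\lambda^{(i)}_j-\lambda^{(i)}_{j+1}\bigr)\varpi_{iN-j}\quad(1\le c\le m).
\]
In the second sum $i=i_c$, and $j$ runs over the $a_c$ positions occupied by $\mu(c)$ in $\lambda^{(i)}$. Put $J_0=\Z\smallsetminus N\Z$, and consider the generalized Demazure crystal
\[
\mathcal B_\mu=\mathcal F_{J_0}\mathcal F_{J_1}\bigl(b_{\eta_1}\otimes\mathcal F_{J_2}\bigl(b_{\eta_2}\otimes\cdots\otimes\mathcal F_{J_m}\{b_{\eta_m}\}\cdots\bigr)\bigr).
\]

\begin{Thm}\label{Thm:crystal}
Let $Q$ be a cyclic quiver, let $\mu$ be dominant, and suppose that the entries of $\mu$ and $\nu$ are nonnegative. Then the coefficient of $q^k$ in $K_{\nu,\mu}(q)$ is the number of elements $b\in\mathcal B_\mu$ such that $\tilde e_pb=0$ for all $p\in J_0$ and
\[
\operatorname{wt}b=\eta_0+\sum_{i,j}\nu^{(i)}_j\varepsilon_{iN+1-j}-k\delta.
\]
\end{Thm}

\begin{proof}
Let $i=i_c$, and let $\mu(c)$ occupy the positions $u+1,\dots,v$ of $\lambda^{(i)}$. Thus $p_i(c-1)=iN-u$. Using $\varepsilon_p=\varpi_{p-1}-\varpi_p$, we write the weight of $z^{\mu(c)}$ as
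\[
-\lambda^{(i)}_{u+1}\varpi_{iN-u}
+\sum_{u<j<v}\bigl(\lambda^{(i)}_j-\lambda^{(i)}_{j+1}\bigr)\varpi_{iN-j}
+\lambda^{(i)}_v\varpi_{iN-v}.
\]
Let $c_0<c$ be the previous index with $i_{c_0}=i$, or $c_0=0$ if there is none. For $c_0<c'\le c$, the number $iN-u=p_i(c'-1)$ is not in $J_{c'}+n\Z$. So multiplication by $e^{\varpi_{iN-u}}$ commutes with $D_{J_{c'}}$.

In \eqref{Eq:Demazure} we may therefore move the exponential of the first summand to the left, until it reaches the factor with index $c_0$, or the front of the expression if $c_0=0$. Doing this for every $c$ shows that $e^{\eta_0}$ times the right-hand side of \eqref{Eq:Demazure} equals
\[
D_{J_1}\bigl(e^{\eta_1}D_{J_2}\bigl(e^{\eta_2}\cdots D_{J_m}(e^{\eta_m})\cdots\bigr)\bigr).
\]
Both $e^{\eta_0}$ and the left-hand side of \eqref{Eq:Demazure} are invariant under the $s_p$ with $p\in J_0$. So this expression is fixed by $D_{J_0}$. By Theorem~\ref{Thm:LLM} it is the character of $\mathcal B_\mu$.

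By the same theorem, $\mathcal B_\mu$ is a disjoint union of crystals of irreducible representations of the Levi subalgebra $\bigoplus_i\mathfrak{gl}(U_i)$. The assertion follows by comparing the multiplicities of the irreducible characters of this subalgebra.
\end{proof}

\subsection{Wild quivers}
We end by showing that some restriction on $Q$ is necessary. The obstruction is a family of quiver Grassmannians with trivial canonical bundle. We denote the Euler form of $Q$ by
\[
\langle e,f\rangle=\sum_{i\in Q_0}e_if_i-\sum_{h\in Q_1}e_{h'}f_{h''},
\]
and the dimension vector of the simple representation at $i$ by $\mathbf 1_i$.

\begin{Thm}\label{Thm:wild}
Let $Q$ be a connected quiver without oriented cycles which is neither Dynkin nor Euclidean. Then there are $(\bi,\ba)$ and $p>0$ such that $H^p(Z_{\bi,\ba},\Oo)\ne0$.
\end{Thm}

\begin{proof}
There is a Schur root $e$ with $\langle e,e\rangle<0$ \cite{Kac82}. The general representation of dimension $e$ is stable for a suitable weight \cite{Sch92,Kin94}, and no orbit is dense. So we can choose non-isomorphic stable representations $M$ and $M'$ of dimension $e$. Then $\Hom(M,M')=0$.

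The representation $M$ is indecomposable. It is not projective, because $\Ext^1(M,M)\ne0$. Let $f$ be the dimension vector of its Auslander--Reiten translate $\tau M$. The Auslander--Reiten formula gives
\begin{equation}\label{Eq:AR}
\Ext^1(M',\tau M)\cong\Hom(M,M')^*=0,\qquad\langle-,f\rangle=-\langle e,-\rangle.
\end{equation}

Number the vertices $1,\dots,r$ so that $h'<h''$ for all $h$. Take $\bi=(1,\dots,r,1,\dots,r)$ and $\ba=(f_1,\dots,f_r,e_1,\dots,e_r)$, omitting the terms with $a_c=0$. Then $Z$ is the variety of pairs consisting of $x\in\Rep V$ and a subrepresentation $C\subset(V,x)$ of dimension $e$.

The cokernel of the differential of $\pi$ at such a pair is $\Ext^1(C,V/C)$. By \eqref{Eq:AR} it vanishes at the point $M'\subset M'\oplus\tau M$. Hence $\pi$ is surjective. Its general fiber $\Phi$ is smooth and projective, of pure dimension
\[
p=\langle e,f\rangle=-\langle e,e\rangle>0.
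\]

Inside $\Rep V\times\prod_i\operatorname{Gr}(e_i,V_i)$, the variety $Z$ is the zero locus of a regular section of $\bigoplus_h\Hom(C_{h'},V_{h''}/C_{h''})$. By adjunction, its anticanonical bundle is $\bigotimes_i\det(V_i/C_i)^{\otimes k_i}$, where
\[
k_i=e_i+f_i-\sum_{h'=i}f_{h''}-\sum_{h''=i}e_{h'}=\langle\mathbf 1_i,f\rangle+\langle e,\mathbf 1_i\rangle.
\]
By \eqref{Eq:AR} all the $k_i$ are zero. So the canonical bundle of $\Phi$ is trivial, and $H^p(\Phi,\Oo)\ne0$ by Serre duality. By generic base change, $R^p\pi_*\Oo_Z\ne0$. Since $\Rep V$ is affine, we conclude that $H^p(Z,\Oo)\ne0$.
\end{proof}

\begin{Rem}
For the quiver with three arrows $1\to2$, one can take $e=(1,2)$ and $f=(2,1)$. Then $\Phi$ is an intersection of three divisors of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$, which is a curve of genus one.
\end{Rem}

\end{document}
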